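\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\O{{\cal O}}
\def\M{{\cal M}}
\def\H{{\cal H}}
\def\I{{\cal I}}
\def\HH{{\mathbb H}}
\def\rk{{\rm rk}\,}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\proof{\noindent{\it Proof}\quad}
\def\qed{\quad$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Polynomials with Zeros on Diagonals\\ and Strange Duality\\[8mm]}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We identify the dual of a space of (skew-)symmetric polynomials having zeros of order $k$ on the diagonals with a space of theta functions on the moduli of rank $k$ sheaves. This proves Le Potier's strange duality conjecture for the Hilbert schemes of $\P^2$, in every rank, whenever the theta bundle is ample. We also prove the conjecture for any moduli space of sheaves on $\P^2$ of positive rank and discriminant, once the slope of the orthogonal class is large.
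\end{abstract}

\section{Introduction}

Let us start from a finite version of the wedge construction at level $1$. Let $U$ be the space of polynomials in $t,z$ of degree $\leq d$, and let $m=\dim U$. The space $\Lambda^nU$ consists of skew-symmetric polynomials in $n$ points of the plane, the particles. Its dual is a space of the same kind, $\Lambda^{m-n}U$, whose variables are the holes. The two are coupled by the determinant that vanishes when the particles and the holes lie together on a curve of degree $d$.

Feigin and Miwa \cite{FM} found the level $k$ analogue of the first description. They consider polynomials $R(t_1,z_1,\ldots,t_n,z_n)$ which

(a) are symmetric in the pairs $(t_j,z_j)$ for even $k$, and skew-symmetric for odd $k$;

(b) vanish to order at least $k$ on each diagonal $(t_i,z_i)=(t_j,z_j)$.

\noindent
With the bound $k$ on the degree in each $t_j$, the dual of a limit of these spaces is an integrable $\widehat{gl}_2$-module. They construct a monomial basis of it, using products of $k$ determinants.

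What are the holes at level $k$? Let ${\cal P}(n,k,d)$ be the space of polynomials satisfying (a), (b) and of total degree $\leq d$ in each pair $(t_j,z_j)$. Every polynomial of \cite{FM} lies in it for large $d$. It is the space of sections of a line bundle on the Hilbert scheme of $n$ points of $\P^2$. A conjecture of Le Potier \cite{LP1,Da} predicts that its dual consists of theta functions of a sheaf of rank $k$.

More generally, let $e,f\in K(\P^2)$ satisfy $\chi(e\otimes f)=0$. The stacks of semistable sheaves $\M(e)$ and $\M(f)$ carry line bundles $\Theta_f$ and $\Theta_e$. The divisor $H^0(E\otimes F)\neq0$ on their product defines a map
\[
SD:\ H^0(\M(f),\Theta_e)^*\longrightarrow H^0(\M(e),\Theta_f)
\]
(see 2.1). The strange duality conjecture says that it is an isomorphism. We prove the following cases.

\begin{thm}\label{T1}
Let $n\geq2$, $k\geq1$ and $d>k(n-1)$. Let $f$ be the class of the ideal sheaf of $n$ points, and let $e$ be the class of rank $k$, degree $d$ and Euler characteristic $kn$. Then
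\[
SD:\ {\cal P}(n,k,d)^*\longrightarrow H^0(\M(e),\Theta_f)
\]
is an isomorphism.
\end{thm}

\begin{thm}\label{T2}
Let $f$ be the class of a semistable sheaf of positive rank and positive discriminant. There is a number $\mu_0$ such that $SD$ is an isomorphism for every class $e$ of positive rank with $\chi(e\otimes f)=0$ and slope greater than $\mu_0$.
\end{thm}

The inequality in Theorem \ref{T1} says exactly that $\Theta_e$ is ample on the Hilbert scheme \cite{LQZ}. By Kodaira vanishing, the Verlinde numbers of \cite{EGL} therefore give the dimension of $H^0(\M(e),\Theta_f)$ in every rank. In Theorem \ref{T2} the condition on the discriminant excludes only the sheaves $\O(j)^s$. We do not prove the whole conjecture: classes of rank zero, and slopes below the stated bounds, are not treated.

The argument has three parts. A sheaf $F$ is encoded by matrices satisfying quadratic relations, and we let $\I$ be a space of semi-invariants on the scheme of such matrices. First we show that every theta function on $\M(e)$ is a linear form on $\I$. The scheme of matrices has in general many components besides the one coming from sheaves. In the second part we reduce the equality $\I=H^0(\M(f),\Theta_e)$ to a numerical inequality for unstable matrices. In the third part we check this inequality.

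Let us indicate the earlier work. For curves, strange duality is a form of level-rank duality, proved by Belkale \cite{Bel} and Marian and Oprea \cite{MO}. On $\P^2$, Danila \cite{Da}, Abe \cite{A1} and Yuan \cite{Yu} proved families of cases in which one class has rank zero, and Abe \cite{A2} treated moduli spaces of height zero. Semi-invariants of quivers were applied to the problem in \cite{Yu}. The closest result is due to Goller and Lin \cite{GL}, who follow the Quot scheme method of \cite{BGJ}. For Hilbert schemes and sufficiently positive $e$ they prove that $SD$ is injective.

Our tools are also known. Semi-invariants of spaces of presentations were studied, for quivers without relations, in \cite{IOTW}. The description of sheaves by matrices in 3.1 is of the kind given in \cite{DL,Oh}. The weight argument in 3.2 is Teleman's \cite{Te}, applied to a Koszul complex.

\section{Theta functions and semi-invariants}

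In this section we write both kinds of sheaves in terms of matrices, and express theta functions on $\M(e)$ as linear forms on semi-invariants. The ground field is $\C$.

\subsection{The map $SD$}

For a class of positive rank set $\mu=c_1/{\rm rk}$ and $\Delta=\mu^2/2-ch_2/{\rm rk}$. With $h(m)=(m+1)(m+2)/2$, the Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(E\otimes F)=\rk E\ \rk F\,\bigl(h(\mu(E)+\mu(F))-\Delta(E)-\Delta(F)\bigr).
\end{equation}
Semistable means Gieseker semistable. Such sheaves have $\Delta\geq0$ and $\Ext^2(E,E)=0$. The stack $\M(e)$ is smooth, and irreducible if it is not empty \cite{DL,LP2}.

Suppose that $e,f$ have positive rank, $\chi(e\otimes f)=0$ and $\mu(e)+\mu(f)>-3$. For semistable $E,F$ of these classes the higher Tor sheaves and $H^2(E\otimes F)$ vanish. Hence $R\Gamma(E\otimes F)$ is locally given by a square matrix. Its determinant $\vartheta(E,F)$ is a section of
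\[
\det R\Gamma(E\otimes F)^{-1}=\Theta_f\boxtimes\Theta_e .
\]
These line bundles descend to the projective moduli spaces, where they have the same sections.

\begin{dfn}
$SD(\lambda)$ is the section $E\mapsto\lambda(\vartheta(E,\cdot))$.
\end{dfn}

If $f$ is the class of the ideal of $n$ points and $e$ has rank $k$ and degree $d$, then $\Theta_e=\O(d)_n\otimes(\det\O^{[n]})^k$. Outside codimension $2$ the Hilbert scheme is the quotient of the blow-up of $(\P^2)^n$ along the diagonals. There $\det\O^{[n]}$ becomes the ideal of the exceptional divisor, twisted by the sign character. Thus $H^0(\M(f),\Theta_e)={\cal P}(n,k,d)$.

\subsection{Modules and presentations}

A {\it representation} $W$ consists of vector spaces $W_2,W_1,W_0$ and maps
\[
X_i:W_2\to W_1,\qquad Y_i:W_1\to W_0\qquad(i=1,2,3).
\]
It is a {\it module} if $Y_iX_j=Y_jX_i$. Let $S_j$ be the one-dimensional module at the vertex $j$.

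By Beilinson's theorem \cite{Be}, the functor $C\mapsto(R\Gamma(C(-j)))_{j=2,1,0}$ identifies $D^b(\P^2)$ with the derived category of modules. A module $W$ corresponds to a complex
\[
C(W)=[\,W_2\otimes\O(-1)\to W_1\otimes\Omega^1(1)\to W_0\otimes\O\,]
\]
in degrees $-2,-1,0$. We write $\H^i(W)$ for its cohomology sheaves. The Euler form on dimension vectors is
\begin{equation}\label{EU}
\chi(\beta,\gamma)=\sum_j\beta_j\gamma_j-3(\beta_2\gamma_1+\beta_1\gamma_0)+3\beta_2\gamma_0 .
\end{equation}

Fix $f$ as in Theorem \ref{T2}, of rank $s$. Twisting $e$ and $f$ oppositely, we may assume that $\mu=\mu(f)$ satisfies $-1<\mu\leq0$. For semistable $F$ of class $f$ we then have $H^0(F(-j))=H^2(F(-j))=0$ for $j=0,1,2$. So $F[1]$ is a module, with $W_j=H^1(F(-j))$. Denote its dimension vector by $\alpha$. Note that $\chi(f)=-\alpha_0\leq0$.

For a class $G$ and a module $A$ put
\[
\delta_0(G)=c_1(G)-\mu\,\rk G,\quad
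\delta_1(G)=\chi(G)-\frac{\chi(f)}s\,\rk G,\quad
\theta_i(A)=-\delta_i(C(A)).
\]
If $\dim A=(x,y,w)$, $p=x-y$ and $q=y-w$, these are
\begin{equation}\label{TH}
\theta_0=p-\mu(q-p),\qquad \theta_1=-w-\frac{\chi(f)}s(q-p).
\end{equation}
We use the same formulas for all representations.

Let $e$ have rank $k\geq1$ and degree $d$, with $\chi(e\otimes f)=0$. Write
$e=c[\O]+b[\O(-1)]-a[\O(-2)]$. Then
\[
\theta(A):=-\chi(e\otimes C(A))=ax-by-cw=d\,\theta_0(A)+k\,\theta_1(A).
\]
In particular $a=d(1+\mu)+k\chi(f)/s$ and $c=-d\mu+k(1-\chi(f)/s)$. From now on we assume
\begin{equation}\label{AS}
d>0,\qquad a>0,\qquad\Delta(e)>1 .
\end{equation}
Then $c>0$ as well. By (\ref{RR}), the assumption holds when $\mu(e)$ is large. It also holds in Theorem \ref{T1}, where $a=d-k(n-1)$ and $\Delta(e)=h(d/k)-n>\binom n2$.

A {\it presentation} is a map
\[
\phi:\ P'=\O(-2)^a\oplus\O(-1)^{u'}\longrightarrow P=\O(-1)^u\oplus\O^c,\qquad u-u'=b .
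\]
It is {\it reduced} if $uu'=0$. In the coordinates $\xi_1,\xi_2,\xi_3$ it has one scalar, two linear and one quadratic block. For a module $W$ of dimension $\alpha$, the map $R\Gamma(\phi\otimes C(W))$ is a square matrix
\[
\phi(W):\ W_2^a\oplus W_1^{u'}\longrightarrow W_1^u\oplus W_0^c .
\]
It is obtained by substituting $X_i$ or $Y_i$ for $\xi_i$, and $Y_iX_j$ for $\xi_i\xi_j$. If $\phi$ is injective with semistable cokernel $E$, and $W=F[1]$, then $\det\phi(W)=\vartheta(E,F)$.

A {\it free} presentation is defined in the same way, but with non-commuting $\xi_i$ in the quadratic block. It can be evaluated on any representation.

We need two standard facts on quivers. The first is proved in \cite{DW,DZ,SV}. The second follows from the first and King's criterion \cite{Ki}.

\begin{prop}\label{FFT}
Consider representations $W$ of a fixed dimension of a quiver without oriented cycles. Let $u_j,u'_j\geq0$ satisfy $u_ju_j'=0$, and suppose that $\tau(W)=\sum(u'_j-u_j)\dim W_j$ is zero. A matrix $\phi$ of linear combinations of paths gives a map $\phi(W):\oplus W_j^{u'_j}\to\oplus W_j^{u_j}$.

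$(i)$ The functions $\det\phi(W)$ span the polynomial functions $\sigma$ such that $\sigma(gW)=\prod(\det g_j)^{u_j-u'_j}\sigma(W)$ for $g\in\prod GL(W_j)$.

$(ii)$ If $\tau(A)\leq0$ for all subrepresentations $A\subset W$, then $\phi(W)$ is invertible for some $\phi$ of size $(lu_j,lu'_j)$, $l\geq1$.
\end{prop}

Let $N$ be the vector space of representations of dimension $\alpha$, and ${\bf G}=\prod GL(W_j)$. The three expressions $Y_iX_j-Y_jX_i$ define a map
\[
\rho:\ N\longrightarrow R=\Hom(W_2,W_0)^3 .
\]

\begin{dfn}
$\I$ is the space of elements of the coordinate ring of the scheme $\rho^{-1}(0)$ that transform by the character $(\det g_2)^{-a}(\det g_1)^b(\det g_0)^c$.
\end{dfn}

We call this character the weight $\theta$. Since ${\bf G}$ is reductive, Proposition \ref{FFT} shows that $\I$ is spanned by the functions $\det\phi(\cdot)$ with $\phi$ a reduced presentation. Restriction to the modules $F[1]$ gives a map
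\begin{equation}\label{RES}
{\rm res}:\ \I\longrightarrow H^0(\M(f),\Theta_e).
\end{equation}

\subsection{Presentations of semistable sheaves}

Fix any $u,u'$ with $u-u'=b$, and set $H=\Hom(P',P)$. Let $H^\circ$ be the open set of injective maps with semistable cokernel.

\begin{prop}\label{COD}
The complement of $H^\circ$ in $H$ has codimension at least $2$. The map $H^\circ\to\M(e)$ is dominant.
\end{prop}

\proof
The map $\phi$ is injective with torsion-free cokernel if and only if it degenerates at finitely many points. Fix a line $\ell$, and let $D\subset H$ be the set of maps that degenerate somewhere on $\ell$. The bundle ${\cal H}om(P',P)$ is globally generated. Hence $D$ is irreducible, of codimension at least $k$. It contains every map that degenerates along a curve.

If $k=1$, a general $\phi$ degenerates on a finite set, which is not empty because $\Delta(e)>0$. A suitable translate of $\phi$ lies in $D$. So the maps that degenerate along a curve form a proper closed subset of $D$. Since torsion-free sheaves of rank one are stable, the first assertion follows in this case.

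Let $E={\rm coker}\,\phi$ with $\phi$ injective. From $H^1(\O(j))=0$ for all $j$ and $H^2(\O(j))=0$ for $j\geq-2$ we obtain that $H\to\Ext^1(E,E)$ is onto and that $\Ext^2(E,E(-1))=0$. Thus the family of cokernels is complete, which gives the dominance once $H^\circ\neq\emptyset$.

Now let $k\geq2$. Outside $D$ the family of bundles $E|_\ell$ is complete too. The splitting type $\oplus\O(m_i)$ therefore occurs in codimension $\sum_{i,j}\max(m_i-m_j-1,0)$. Outside codimension $2$ we have $|m_i-m_j|\leq2$, so the Harder--Narasimhan slopes of $E$ differ by at most $2$.

In a complete family, the locus with Harder--Narasimhan factors $G_1,\ldots,G_l$ of given classes, with such slopes, has codimension $-\sum_{i<j}\chi(G_i,G_j)$ \cite[\S15.4]{LP2}. Let $G_i$ have rank $k_i$ and discriminant $\Delta_i$, and put $k'=k-\max k_i$. For $l\geq2$ we have $k'\geq1$. We use $h\leq1$ on $[-2,0]$, $\Delta_i\geq0$ and $\sum k_i\Delta_i\geq k\Delta(e)$. The codimension is at least
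\[
\sum_{i<j}k_ik_j(\Delta_i+\Delta_j-1)\ \geq\ k'k\Delta(e)-k'(k-k')-\binom{k'}2\ >\ \binom{k'+1}2\ \geq\ 1 .
\]
Being an integer, it is at least $2$.\qed

\subsection{Theta functions as linear forms}

\begin{prop}\label{DUAL}
For every $\sigma\in H^0(\M(e),\Theta_f)$ there is a linear form $\lambda$ on $\I$ such that $\sigma({\rm coker}\,\phi)=\lambda(\det\phi(\cdot))$ for general reduced $\phi$.
\end{prop}

\proof
Take $u$ and $u'$ to be the reduced values increased by $3a$. By Proposition \ref{COD}, $\sigma$ defines a polynomial on $H$. Under ${\rm Aut}\,P\times{\rm Aut}\,P'$ it transforms as $\det\phi(W)$ does. In particular it is invariant under unipotent automorphisms.

A presentation with zero quadratic block consists of two linear blocks $\sum\phi'_i\xi_i$, $\sum\phi''_i\xi_i$ and a scalar block $\phi^0$. It is a representation of a quiver with sources $\C^a,\C^{u'}$, sinks $\C^u,\C^c$, and $3+1+3$ arrows. Apply Proposition \ref{FFT} $(i)$ to this quiver. On these presentations $\sigma$ is a linear combination of the functions
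\[
\det\begin{pmatrix}\sum\phi'_i\otimes X_i&\phi^0\otimes T\\ 0&\sum\phi''_i\otimes Y_i\end{pmatrix},
\]
where $X_i,T,Y_i$ are constant matrices of sizes $\alpha_1\times\alpha_2$, $\alpha_1\times\alpha_1$, $\alpha_0\times\alpha_1$. The invertible $T$ are dense, so they suffice. Changing $Y_i$, we may then take $T=1$. We get a linear form $\lambda$ on $\C[N]$, a finite combination of evaluations, such that
\begin{equation}\label{LIN}
\sigma(\phi)=\lambda(\det\phi(\cdot))
\end{equation}
whenever the quadratic block of $\phi$ is zero.

Let $\psi$ be a reduced free presentation and $\bar\psi$ its commutative image. The quadratic block of $\psi$ is a product $vv'$ of matrices of linear forms, of sizes $c\times3a$ and $3a\times a$. Add to $\psi$ the identity of $\O(-1)^{3a}$. A column operation with $v'$ and a row operation with $v$ now remove the quadratic block. These operations change neither $\sigma$ nor the determinant on $N$. So (\ref{LIN}) gives, up to a fixed sign that we absorb in $\lambda$,
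\begin{equation}\label{FREE}
\sigma(\bar\psi\oplus1)=\lambda(\det\psi(\cdot)).
\end{equation}

It remains to show that $\lambda$ kills each semi-invariant of weight $\theta$ in the ideal generated by $\rho$. By complete reducibility such an element comes from a semi-invariant on $N\times R$, linear along $R$, by substituting $\rho$. The space $N\times R$ consists of the representations of a quiver with three extra arrows $W_2\to W_0$. By Proposition \ref{FFT} $(i)$ for this quiver, the element is a linear combination of derivatives
\[
\frac d{d\epsilon}\det(\psi+\epsilon\omega)(\cdot)\Big|_{\epsilon=0}.
\]
Here $\omega$ has only a quadratic block, whose entries are combinations of the commutators $\xi_i\xi_j-\xi_j\xi_i$. The commutative image of $\psi+\epsilon\omega$ does not depend on $\epsilon$. By (\ref{FREE}), $\lambda$ vanishes on the derivative.\qed

\begin{prop}\label{RED}
If the map $(\ref{RES})$ is bijective, then $SD$ is an isomorphism.
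\end{prop}

\proof
The functions $\det\phi(\cdot)$ with $\phi\in H^\circ$ span $\I$, since $H^\circ$ is dense. Hence the sections $\vartheta(E,\cdot)$ span $H^0(\M(f),\Theta_e)$, and $SD$ is injective. By Proposition \ref{DUAL}, any section of $\Theta_f$ agrees with some $SD(\lambda)$ on a dense subset of $\M(e)$. So $SD$ is surjective.\qed

\section{Unstable modules}

In this section we prove that (\ref{RES}) is bijective. We remove the unstable representations from $N$ stratum by stratum, and show that the semi-invariants do not change.

\subsection{Semistable modules}

Put $\eta=(\theta_0,\theta_1)$, with values in ${\bf Q}^2$ ordered lexicographically. Let $W$ be a representation. The subrepresentations on which $\eta$ is maximal are closed under intersection. Let $A=A(W)$ be the least of them, and $B=W/A$. It is characterized by two conditions:
\begin{equation}\label{AB}
\eta>0\hbox{ on nonzero quotients of }A,\qquad \eta\leq0\hbox{ on subrepresentations of }B.
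\end{equation}
Both conditions are open, and they imply $\Hom(A,B)=0$. Let $N^{ss}\subset N$ be the open set where $A(W)=0$.

\begin{prop}\label{STR}
Let $W$ be a module with $\theta_0(W)=0$ and $\theta_0\leq0$ on all submodules. Then $\H^{-2}(W)=0$, and $\H^{-1}(W)$ is zero or torsion-free and slope semistable of slope $\mu$. The sheaf $\H^0(W)$ has finite support, unless $\mu=0$ and $S_0$ is a quotient of $W$.
\end{prop}

\proof
We have $\theta_0=(1+\mu)x-(1+2\mu)y+\mu w$. By Proposition \ref{FFT} $(ii)$, $\phi(W)$ is invertible for a general presentation $\phi$ attached to some multiple $l\theta_0$. Here $P'$ and $P$ have the same rank. By global generation, a general $\phi$ is invertible at the associated points of any given finite set of sheaves. So $E_0={\rm coker}\,\phi$ is supported on a curve and is Tor-independent of those sheaves. For each of them $\chi(E_0\otimes G)=l\delta_0(G)$.

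The complex $E_0\otimes C(W)$ has no hypercohomology. On a curve the spectral sequence degenerates, so no $E_0\otimes\H^i$ has cohomology. It follows that $\delta_0(\H^i)=0$, and that $\delta_0(G)\leq0$ for every $G\subset\H^i$.

A nonzero subsheaf of $W_2\otimes\O(-1)$ has $\delta_0<0$. Hence $\H^{-2}=0$. The kernel of the second map of $C(W)$ is locally free, so $\H^{-1}$ has projective dimension at most $1$. It thus has no subsheaf of finite length. It has no other torsion, since that would have $\delta_0>0$.

Finally, $\H^0$ is globally generated and $c_1(\H^0)=\mu\,\rk\H^0$. If $\mu<0$, its support is finite. If $\mu=0$, its torsion has finite support and its torsion-free quotient is trivial. A nonzero map $C(W)\to\O$ is a surjection $W\to S_0$.\qed

\begin{prop}\label{SS}
$(i)$ If $\eta\geq0$ on all quotients of a module $A$, then $\H^0(A)=0$.

$(ii)$ The modules in $N^{ss}$ are exactly the $F[1]$ with $F\in\M(f)$.
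\end{prop}

\proof
$(i)$ Otherwise $A$ has a nonzero map to the module of a skyscraper sheaf. The image has dimension $(0,0,1)$, $(0,1,1)$ or $(1,1,1)$. By (\ref{TH}), $\eta<0$ in all three cases.

$(ii)$ Let $W\in N^{ss}$ be a module. By $(i)$ and Proposition \ref{STR}, $C(W)=F[1]$ with $F$ slope semistable. Suppose that $F$ is not semistable, and let $G$ be the first step of its Harder--Narasimhan filtration. Then $\delta_0(G)=0<\delta_1(G)$. Since $H^0(F)=0$, $G[1]$ is a module, and $\chi(G)\leq0$.

The sheaf $F/G$ has no sections either. This is clear if $\mu<0$. If $\mu=0$, a subsheaf $\O\subset F/G$ would have a larger reduced Hilbert polynomial than $G$. So $(F/G)[1]$ is a module, and $G[1]$ is a submodule of $W$ with $\eta>0$. This is a contradiction.

Conversely let $W=F[1]$ with $F$ semistable, and let $A=A(W)$. By $(i)$ and the cohomology sequence, $C(A)=G[1]$ for a sheaf $G$, and there is an exact sequence $0\to\H^{-2}(B)\to G\to F$. The pair $(\delta_0,\delta_1)$ is $\leq0$ on $\H^{-2}(B)$ and on the image of $G$. Hence $\eta(A)\leq0$, and $A=0$.\qed

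Thus $\M(f)$ is the quotient stack of $\rho^{-1}(0)\cap N^{ss}$ by ${\bf G}$. At a module $W$ the cokernel of $d\rho$ is $\Ext^2(W,W)$. So $\rho$ is a submersion along $\rho^{-1}(0)\cap N^{ss}$.

\subsection{The Koszul complex}

Let $K$ be the Koszul complex of $\rho$, with $K_i=\Lambda^iR^*\otimes\O_N$ in degree $-i$. For a ${\bf G}$-stable open set $\Omega\subset N$, let $\HH^j(\Omega)$ be the part of weight $\theta$ in the hypercohomology of $K$ on $\Omega$. By the last remark,
\[
\HH^0(N)=\I,\qquad \HH^0(N^{ss})=H^0(\M(f),\Theta_e),
\]
and (\ref{RES}) is the restriction map.

Let $N'\subset N$ be the open set where $S_2$ is not a subrepresentation. Let $N''$ be the open set where $S_0$ is not a quotient. Both contain $N^{ss}$, because $\eta(S_2)>0>\eta(S_0)$.

\begin{prop}\label{BOTT}
If $3\alpha_1>\alpha_2$, then $\HH^0(N)\simeq\HH^0(N')$. If $3\alpha_1>\alpha_0$, then $\HH^0(N)\simeq\HH^0(N'')$.
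\end{prop}

\proof
Put $m=3\alpha_1-\alpha_2\geq1$. On $N'$ the map $(X_1,X_2,X_3):W_2\to W_1^3$ is injective. The complement of $N'$ has codimension $m+1\geq2$, so $K_i$ has the same sections on $N$ and on $N'$.

The quotient $N'/GL(W_2)$ is the product of a vector space and the Grassmannian of $\alpha_2$-planes in $W_1^3$. Let ${\cal U}$ be the tautological subbundle. Twisted by the weight $\theta$, the sheaf $K_i$ descends to a sum of bundles ${\bf S}_\nu{\cal U}\otimes(\det{\cal U})^{-a}$, where $\nu$ is a partition of $i$. By Bott's theorem, such a bundle can have cohomology in a degree $j>0$ only if $j=lm$ and $\nu_l\geq a+m+l$ for some $l\geq1$. Then
\[
i\geq l(a+m+l)\geq j+a+1\geq j+2 .
\]
So in the spectral sequence $H^j(N',K_i)\Rightarrow\HH^{j-i}(N')$, the terms of weight $\theta$ with $j>0$ have total degree at most $-2$. They do not affect $\HH^0$.

The second assertion follows by transposing all matrices, which exchanges the roles of $a$ and $c$.\qed

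\begin{prop}\label{QR}
Let $\Omega$ be one of $N,N',N''$. Suppose that for every module $W\in\Omega$ with $A=A(W)\neq0$ and $B=W/A$,
\begin{equation}\label{INEQ}
\theta(A)>\chi(A,B).
\end{equation}
Then $\HH^j(\Omega)\simeq\HH^j(N^{ss})$ for all $j$.
\end{prop}

\proof
Order the dimension vectors $\beta\leq\alpha$ with $\eta(\beta)>0$ by decreasing $\eta$, and for equal $\eta$ by increasing total dimension. In this order, remove from $\Omega$ the closed sets of representations having a subrepresentation of dimension $\beta$. What remains at the end is $N^{ss}$.

At the step $\beta$, let $\Omega_\beta$ be the open set left so far, and $\Sigma\subset\Omega_\beta$ the closed set to be removed. By the choice of the order, $\Sigma$ consists of the $W\in\Omega$ with $\dim A(W)=\beta$. Moreover $A(W)$ is the only subrepresentation of $W\in\Sigma$ of dimension $\beta$.

It is enough to show that the cohomology of $K$ with supports in $\Sigma$ has no part of weight $\theta$. This is clear if $\Sigma$ contains no module, since $K$ is exact off $\rho^{-1}(0)$. So we may assume (\ref{INEQ}) for the dimension vectors $\beta$ and $\alpha-\beta$.

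Fix decompositions $W_j=A_j\oplus B_j$ with $\dim A=\beta$. Let ${\bf Q}={\bf L}\ltimes\exp{\mathfrak u}$ be the parabolic subgroup preserving $A$. Let $\Sigma^+$ be the set of $W\in\Omega$ with $A(W)=A$. Among block triangular representations it is defined by open conditions on the diagonal blocks alone. These are (\ref{AB}), together with $S_2\not\subset A$ in the case of $N'$, or the condition that $S_0$ is not a quotient of $B$ in the case of $N''$. Hence $\Sigma^+$ is a vector bundle $\pi:\Sigma^+\to Z$ over an open set $Z$ of block diagonal representations.

The map ${\bf G}\times_{\bf Q}\Sigma^+\to\Omega_\beta$ is proper and injective. It is unramified, because $\Hom(A,B)=0$. So it is a closed embedding, and its image $\Sigma$ is smooth. Let ${\cal N}$ be the normal bundle.

The local cohomology sheaf of $K_i$ along $\Sigma$ has a filtration with quotients ${\cal E}=K_i\otimes\det{\cal N}\otimes S^m{\cal N}$, $m\geq0$. The part of weight $\theta$ in $H^*(\Sigma,{\cal E})$ is computed by a spectral sequence from the part of weight $\theta$ for ${\bf L}$ in
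\[
H^*\bigl(Z,\ \Lambda^\bullet{\mathfrak u}^*\otimes\pi_*({\cal E}|_{\Sigma^+})\bigr).
\]
Grade this space by the central one-parameter subgroup of ${\bf L}$ that rescales $A$. It acts trivially on $Z$. We choose the sign so that linear functions on blocks $A\to B$ have degree $1$, and those on blocks $B\to A$ have degree $-1$. An element of weight $\theta$ then has degree $\theta(A)$.

Let $g_0,g_1,g_2$ be the dimensions of the blocks $A\to B$ in ${\rm Lie}\,{\bf G}$, $N$ and $R$ respectively. By (\ref{EU}), $\chi(A,B)=g_0-g_1+g_2$. The factors above have the following degrees.
\begin{itemize}
\item $\Lambda^\bullet{\mathfrak u}^*$ and the functions along the fibres of $\pi$ have degrees $\leq0$.
\item ${\cal N}|_Z$ has rank $g_1-g_0$ and degree $-1$. So $\det{\cal N}\otimes S^m{\cal N}$ has degree $\leq g_0-g_1$.
\item $\Lambda^iR^*$ has degrees $\leq g_2$.
\end{itemize}
All degrees are therefore at most $\chi(A,B)$. By (\ref{INEQ}), the degree $\theta(A)$ does not occur.\qed

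\subsection{The inequality}

To cover the whole ample cone of the Hilbert scheme we need one more fact on modules.

\begin{prop}\label{PQ}
Let $A$ be a module of dimension $(x,y,w)$. Suppose that $\dim W_2\geq\dim W_1$ for all quotients $W$ of $A$, that $S_2$ is not a submodule, and that $S_0$ is not a quotient. Then $p=x-y$ and $q=y-w$ satisfy $0\leq p\leq2q$.
\end{prop}

\proof
The first condition gives $p\geq0$, and $\dim U-\dim\sum X_iU\leq p$ for every subspace $U\subset A_2$. Consider the representation $A_2\to A_1\oplus\C^p$ of the quiver with two vertices whose arrows are the $X_i$ and a basis of $\Hom(A_2,\C^p)$. Under these arrows each subspace $U$ generates a space of dimension at least $\dim U$. By Proposition \ref{FFT} $(ii)$ there are $l\times l$ matrices $L_1,L_2,L_3$ such that $X(L)=\sum L_i\otimes X_i$ is onto. We may assume that $L_3$ is invertible.

Put $Y(L)=\sum L_i\otimes Y_i$. The relations give
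\[
Y(L)\,(1\otimes X_j)=(1\otimes Y_j)\,X(L).
\]
The images of the $Y_j$ span $A_0$, so $Y(L)$ is onto. Thus the kernels of $X(L)$ and $Y(L)$ have dimensions $lp$ and $lq$. By the same identity,
\[
v\mapsto\bigl((1\otimes X_1)v,\ (1\otimes X_2)v\bigr)
\]
maps $\ker X(L)$ to $(\ker Y(L))^2$. If $v$ goes to zero, then also $(L_3\otimes X_3)v=0$. So all $1\otimes X_i$ kill $v$, and $v=0$ because $S_2\not\subset A$. Hence $lp\leq2lq$.\qed

In view of Proposition \ref{RED}, the next statement completes the proof of both theorems.

\begin{prop}
The map $(\ref{RES})$ is bijective

$(i)$ under the hypotheses of Theorem $\ref{T1}$;

$(ii)$ for $f$ as in Theorem $\ref{T2}$, whenever $\mu(e)$ exceeds a number depending only on $f$.
\end{prop}

\proof
$(i)$ Here $\mu=0$ and $\alpha=(n,n,n-1)$. By Propositions \ref{BOTT} and \ref{QR}, it suffices to check (\ref{INEQ}) for modules $W\in N'$.

Let $A=A(W)\neq0$ have dimension $(x,y,w)$. We have $\theta_0=p$. By (\ref{AB}), Proposition \ref{PQ} applies, so $0\leq p\leq2q$. If $q=0$, then $p=0$ and $\theta_1(A)=-w\leq0$, contrary to $\eta(A)>0$. Hence $q\geq1$. As $w\leq n-1$, we get
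\[
\theta(A)=ap+k\bigl((n-1)q-w\bigr)\ \geq\ ap+(n-1)q-w .
\]
On the other hand, (\ref{EU}) gives
\[
\chi(A,B)=(n-2y)(p-q)-p^2-q^2+3pq-3p-w .
\]
Subtracting and using $y=w+q$, we obtain
\[
\theta(A)-\chi(A,B)\ \geq\ (n-y)(2q-p)+(a+w+2)\,p+(q-p)(q-p-1).
\]
Each of the three terms is non-negative. They all vanish only if $p=0$, $q=1$ and $y=n$. That would mean $A=W$, which is impossible because $\eta(W)=0$.

$(ii)$ Take $\Omega=N$ if $\mu<0$, and $\Omega=N''$ if $\mu=0$. In the latter case $\alpha=(n,n,n-s)$ with $n=c_2(f)\geq1$, so Proposition \ref{BOTT} applies. Choose $\mu_0$ such that $\mu(e)>\mu_0$ implies (\ref{AS}), and such that
\[
\mu_0\,\theta_0(\beta)+\theta_1(\beta)\ \geq\ \max\bigl(0,\chi(\beta,\alpha-\beta)\bigr)
\]
for the finitely many $\beta\leq\alpha$ with $\theta_0(\beta)>0$. Let $\mu(e)>\mu_0$, and let $W\in\Omega$ be a module with $A=A(W)\neq0$. Since $\theta=k(\mu(e)\theta_0+\theta_1)$, the inequality (\ref{INEQ}) holds if $\theta_0(A)>0$.

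Suppose that $\theta_0(A)=0$. Then $\theta(A)=k\theta_1(A)>0$, and it is enough to prove $\chi(A,B)\leq0$. The maximum of $\theta_0$ on submodules of $W$ is zero, so Proposition \ref{STR} applies to both $A$ and $B$. Together with Proposition \ref{SS} $(i)$ it gives $C(A)=G[1]$ and a triangle
\[
G'[1]\longrightarrow C(B)\longrightarrow T .
\]
Here $G$ and $G'$ are zero or slope semistable of slope $\mu$. The sheaf $T$ has finite length: when $\mu=0$, the module $S_0$ is not a quotient of $W$, hence not of $B$.

From the triangle, $\Hom(G,G')$ embeds in $\Hom(A,B)=0$. By Serre duality, $\Ext^2(G,G')=\Hom(G',G(-3))^*=0$. Therefore
\[
\chi(A,B)=-\dim\Ext^1(G,G')-\rk G\cdot{\rm length}\,T\ \leq\ 0 .
\]
The assertion now follows from Proposition \ref{QR}.\qed

\begin{thebibliography}{IOTW}
\bibitem[A1]{A1} T. Abe, Deformation of rank 2 quasi-bundles and some strange dualities for rational surfaces, Duke Math. J. 155 (2010).
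\bibitem[A2]{A2} T. Abe, Strange duality for height zero moduli spaces of sheaves on $\P^2$, Michigan Math. J. 64 (2015).
\bibitem[Be]{Be} A. Beilinson, Coherent sheaves on $\P^n$ and problems of linear algebra, Funct. Anal. Appl. 12 (1978).
\bibitem[Bel]{Bel} P. Belkale, The strange duality conjecture for generic curves, J. Amer. Math. Soc. 21 (2008).
\bibitem[BGJ]{BGJ} A. Bertram, T. Goller and D. Johnson, Le Potier's strange duality, quot schemes, and multiple point formulas for del Pezzo surfaces, preprint (2016).
\bibitem[Da]{Da} G. Danila, R\'esultats sur la conjecture de dualit\'e \'etrange sur le plan projectif, Bull. Soc. Math. France 130 (2002).
\bibitem[DL]{DL} J.-M. Dr\'ezet and J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur $\P_2$, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).
\bibitem[DW]{DW} H. Derksen and J. Weyman, Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients, J. Amer. Math. Soc. 13 (2000).
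\bibitem[DZ]{DZ} M. Domokos and A. Zubkov, Semi-invariants of quivers as determinants, Transform. Groups 6 (2001).
\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, On the cobordism class of the Hilbert scheme of a surface, J. Algebraic Geom. 10 (2001).
\bibitem[FM]{FM} B. Feigin and T. Miwa, Extended vertex operator algebras and monomial bases, arXiv:math/9901067.
\bibitem[GL]{GL} T. Goller and Y. Lin, Gaeta resolutions and strange duality over rational surfaces, Forum Math. Sigma 11 (2023).
\bibitem[IOTW]{IOTW} K. Igusa, K. Orr, G. Todorov and J. Weyman, Cluster complexes via semi-invariants, Compositio Math. 145 (2009).
\bibitem[Ki]{Ki} A. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. 45 (1994).
\bibitem[LP1]{LP1} J. Le Potier, Dualit\'e \'etrange sur le plan projectif, lectures at Luminy (1996).
\bibitem[LP2]{LP2} J. Le Potier, Lectures on Vector Bundles, Cambridge University Press, 1997.
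\bibitem[LQZ]{LQZ} W.-P. Li, Z. Qin and Q. Zhang, Curves in the Hilbert schemes of points on surfaces, Contemp. Math. 322 (2003).
\bibitem[MO]{MO} A. Marian and D. Oprea, The level-rank duality for non-abelian theta functions, Invent. Math. 168 (2007).
\bibitem[Oh]{Oh} R. Ohkawa, Moduli of Bridgeland semistable objects on $\P^2$, Kodai Math. J. 33 (2010).
\bibitem[SV]{SV} A. Schofield and M. Van den Bergh, Semi-invariants of quivers for arbitrary dimension vectors, Indag. Math. 12 (2001).
\bibitem[Te]{Te} C. Teleman, The quantization conjecture revisited, Ann. of Math. 152 (2000).
\bibitem[Yu]{Yu} Y. Yuan, Strange duality on $\P^2$ via quiver representations, Adv. Math. 377 (2021).
\end{thebibliography}

\end{document}
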